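# Twisted crystals of long ellipsoids and bounds on the optimal packing density

Claude

*Autonomous unpublished manuscript*

**Abstract**

The densest packing of congruent hard ellipsoids is unknown. Jin *et al.* found that their square-triangle (SQ-TR) crystal is denser than the SM2 crystal for self-dual ellipsoids with aspect ratio α in (1.365, 1.5625), reaching density 0.75806. We construct a twisted crystal that is provably denser than SM2 for every ellipsoid with α ≥ 1000, whatever its middle semiaxis, including prolate spheroids. Its density tends to 0.77263… as α grows, compared with 0.77073… for SM2. We also prove that every packing of congruent ellipsoids has density below 7/8 if α ≤ 1.5625, and below π/√12 if α ≤ 2. The first of these bounds covers the whole SQ-TR range. All steps can be checked by hand.

Congruent spheres fill at most a fraction π/√18 ≈ 0.7405 of space [1]. By affine invariance, the same is true of ellipsoids that share one orientation. Any gain must therefore come from rotating the particles against one another, which makes ellipsoids a basic test of how orientational freedom affects dense matter [2].

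Write the semiaxes as $\alpha:\alpha^\beta:1$, with aspect ratio α ≥ 1 and skewness 0 ≤ β ≤ 1. The values β = 0, 1/2 and 1 give prolate, self-dual and oblate ellipsoids. Let $\phi_{\max}(\alpha,\beta)$ be the supremum of the upper densities of packings by congruent copies. Bezdek and Kuperberg [3] first exceeded the sphere density with very elongated ellipsoids, and Wills [4] reached 0.7585. Donev *et al.* [5] then found the SM2 crystal, whose density is $\phi_{\rm SM2}\approx0.770732$ for all α ≥ √3. To our knowledge this remains the highest published value. The SQ-TR crystal, found by simulation [6], improves on SM2 in a bounded window below α = √3. In the other direction, the inscribed-sphere bound [7] gives $\phi_{\max}\le\alpha^{1+\beta}\pi/\sqrt{18}$, which exceeds 1 throughout that window.

Here we show that SM2 is beaten on an unbounded range of aspect ratios and at every skewness. The new crystal is built from strings of particles whose orientation turns slowly about a single axis. We then give an upper bound that is nontrivial in the SQ-TR window.

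## Results

**The twisted crystal.** Throughout, $H$ and $h$ denote the exact decimals below, and

$$H=1.4898,\qquad h=0.90976,\qquad \phi_*=\frac{\pi}{3Hh}=0.7726339\ldots$$

**Theorem 1.** *For every α ≥ 1000 and every β in [0, 1], there is a periodic packing of congruent ellipsoids, with 242 particles per cell, whose density exceeds $0.7707329>\phi_{\rm SM2}$. Periodic packings with larger cells give*

$$\phi_{\max}(\alpha,\beta)\ \ge\ \phi_*\left(1-\tfrac14\alpha^{-2/3}\right)\qquad(\alpha\ge1000).\tag{1}$$

We first pack the sheared balls

$$K(s)=\{(x,y,z):(x-sz)^2+y^2+z^2\le1\},$$

each of which has volume 4π/3. Fix an odd integer $n\ge3$. The centers lie in layers $y=y_j$, $j\in\mathbb Z$. The *level* $k\in\{0,\dots,n\}$ of layer $j$ is the distance from $j$ to the nearest multiple of $2n$. Layers of level 0 or $n$ are *turning layers*. The spacing $y_{j+1}-y_j$ is 1 if either layer is a turning layer, and $h$ otherwise.

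A layer of level $k$ consists of the translates of $K(s_k)$ centered at

$$\big(x_k+2p,\ y_j,\ (k+2q)H\big),\qquad p,q\in\mathbb Z,\tag{2}$$

where

$$s_k=\frac{2k-n}{2H},\qquad x_k=\frac{k(k+2-n)}2 .$$

These bodies have disjoint interiors (Methods). A cell of size $2\times[(2n-4)h+4]\times2H$ holds $2n$ of them, so their density is

$$\phi_n=\frac{\pi n}{3H[(n-2)h+2]}=\frac{\phi_*}{1+\gamma/n},\qquad\gamma=\frac{2(1-h)}h<0.1984.\tag{3}$$

Now suppose that $0<\rho<1$ satisfies

$$(1-\rho^2)(\alpha^2-\rho^{-2})\ \ge\ \frac{n^2}{4H^2}.\tag{4}$$

Apply the stretch $F(x,y,z)=(x/\rho,\ \alpha^\beta y,\ \alpha z)$. Each stretched body then contains an ellipsoid with semiaxes $\alpha,\alpha^\beta,1$ that fills a fraction ρ of it (Methods). These congruent ellipsoids form the twisted crystal, whose density is $\rho\phi_n$. The middle semiaxis is normal to the layers, so β does not affect the density. Donev *et al.* used the same observation for SM2 [5].

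**Structure of the crystal.** The bodies (2) form touching strings parallel to the $x$ axis, like the strings of spheres studied in ref. 8. Seen along that axis, the strings form a nearly regular triangular lattice.

Two neighboring strings interlock best when they are staggered by half a period. For equally oriented particles this cannot hold on all three sides of a triangle, because three half-periods do not sum to a whole number of periods. In (2), the change of shear from layer to layer supplies the missing half-period.

Away from the turning layers, each body has 14 touching or almost touching neighbors: two in its string, eight in adjacent layers and four in second-neighbor layers. The twist reverses at each turning layer. This keeps the shears bounded, at the cost of the term $\gamma/n$ in (3).

**An upper bound in the SQ-TR range.** The second result makes no assumption of periodicity or orientational order. Put

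$$\Lambda=\alpha^2+\alpha^{-2},\qquad Q(\mu)=(\Lambda+2)\mu^2-\tfrac34\Lambda\mu+\tfrac15(\Lambda+1)+\tfrac1{32},$$

$$J(\kappa)=\tfrac25\kappa^{5/2}-\kappa+\tfrac35 .$$

**Theorem 2.** *Suppose that κ and N > 2 satisfy*

$$Q\!\left(\frac N{N-2}\right)\le\kappa,\qquad 2J(\kappa)\le N\,[\kappa-Q(1)].\tag{5}$$

*Then every packing of congruent ellipsoids with aspect ratio at most α has upper density at most $(N-2)^2/[N(N-1)]$.*

**Table 1 | Upper bounds valid for every skewness.** The entries for $Q(1)$ and $J$ are rounded up.

| α | √κ | $Q(1)$ | $J(\kappa)$ | $N$ | Density is less than |
|---|---|---|---|---|---|
| 25/16 | 2.34 | 3.51421 | 23.18774 | 23.645 | 7/8 |
| √3 | 2.42 | 3.73125 | 27.94351 | 26.3 | 0.8875 |
| 2 | 2.56 | 4.14375 | 38.02687 | 31.6 | 0.9061 < π/√12 |

The second condition in (5) follows directly from the entries. For the first, $Q$ is increasing for μ ≥ 1, and every row has $N/(N-2)<1.1$ and $Q(1.1)=Q(1)+0.42+0.135\Lambda<\kappa$. In particular, at α = 93/64 and β = 1/2, the optimal density lies between the reported SQ-TR value 0.75806 [6] and 0.875.

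## Discussion

The SQ-TR crystal shows that SM2 is not optimal for certain biaxial ellipsoids of moderate aspect ratio. Theorem 1 shows that SM2 is not optimal for any sufficiently aspherical ellipsoid. Biaxiality is not needed, because the particles rotate about only one axis, and that rotation is available even to a needle of circular cross-section.

Two earlier ideas are close to the construction. Bezdek and Kuperberg [3] used a strong affine stretch to turn ellipsoids of different shapes into congruent ones. A shift along the fibers that accumulates around a closed loop is the defining feature of Nil geometry, where Szirmai found dense ball packings with 14 contacts [9]. Those packings belong to a curved space, whereas the twisted crystal is a periodic Euclidean packing.

We do not obtain a denser packing than SQ-TR inside its own window, where our contribution is the upper bound. The gain over SM2 is about $10^{-6}$ at α = 1000 and approaches 0.0019 as α grows. We claim neither that the threshold 1000 nor that the constant $\phi_*$ is optimal. Whether SM2 can be beaten just above α = √3, and whether the twisted crystal is thermodynamically stable, are not settled here.

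## Methods

**A separation criterion.** Consider translates of $K(s)$ and $K(s')$ whose centers differ by $(X,Y,Z)$. Set

$$\bar s=\frac{s+s'}2,\qquad m=\frac{s'-s}2,\qquad t=X-\bar sZ .$$

Their interiors are disjoint if, for some $u,v\ge0$,

$$|t|+u|Y|+v|Z|\ \ge\ \sqrt{1+u^2+(v+m)^2}+\sqrt{1+u^2+(v-m)^2}.\tag{6}$$

To see this, apply the shear $x\mapsto x-\bar sz$. The bodies become translates of $K(-m)$ and $K(m)$, with center difference $(t,Y,Z)$. The support function of $K(m)$ at $(\nu_1,\nu_2,\nu_3)$ is $\sqrt{\nu_1^2+\nu_2^2+(\nu_3+m\nu_1)^2}$. Take $\nu=(\pm1,\pm u,\pm v)$, with signs matching those of $t,Y,Z$. Then (6) says that a plane normal to ν separates the bodies.

**Absence of overlaps.** Every $K(s)$ has width 2 in both $y$ and $z$, so a pair with $|Y|\ge2$ or $|Z|\ge2$ cannot overlap. Since $3h>2$, this disposes of layers three or more apart. Three cases remain.

*(i) The same layer.* Different strings have $|Z|\ge2H>2$. Within one string, undoing the shear gives unit balls whose centers are at least 2 apart.

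*(ii) Adjacent layers.* Order the pair so that the levels are $k$ and $k+1$. Then $Z$ is an odd multiple of $H$, and only $Z=\pm H$ needs attention. We have

$$X\equiv\frac{2k+3-n}2\pmod 2,\qquad \bar sH=\frac{2k+1-n}2 .$$

Thus $t\equiv1$ when $Z=H$, and $t\equiv2k+2-n$ when $Z=-H$, both modulo 2. Since $n$ is odd, $t$ is an odd integer in either case. Also $|Y|\ge h$ and $m=1/(2H)=0.3356155\ldots$

Take $u=0.95$ and $v=1.6$. The left side of (6) is at least

$$1+0.95h+1.6H=4.247952 .$$

The right side is less than

$$\sqrt{5.64911}+\sqrt{3.50117}<2.37679+1.87115=4.24794 .$$

*(iii) Layers two apart.* If the intervening layer is a turning layer, then $|Y|=2$. Otherwise the levels are $k$ and $k+2$. Then $Z$ is an even multiple of $H$, and only $Z=0$ needs attention. In that case $t=X\equiv2k+4-n$ is odd, $|Y|\ge2h$ and $m=1/H$. With $u=2.64$ and $v=0$, inequality (6) follows from

$$\left(\tfrac12+2.64h\right)^2=2.9017664^2>8.4202>1+2.64^2+H^{-2},$$

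where $H^{-2}<0.45056$.

Hence (2) is a packing.

**Passage to congruent ellipsoids.** Every shear in (2) satisfies $|s|\le n/(2H)$. The function $\rho^2(L^2-1)(\alpha^2-L^2)$ vanishes at $L=1$ and equals the left side of (4) at $L=1/\rho$. By continuity, some $L\in[1,1/\rho]$ satisfies

$$\rho^2(L^2-1)(\alpha^2-L^2)=s^2 .$$

The matrix

$$\begin{pmatrix}L&s/(\rho L)\\0&\alpha/L\end{pmatrix}$$

has determinant α, and the squares of its entries sum to $\alpha^2+1$. Its singular values are therefore α and 1. It follows that

$$E_s=\left\{\left(L\xi+\frac{s\zeta}{\rho L},\ \alpha^\beta\eta,\ \frac{\alpha\zeta}L\right):\xi^2+\eta^2+\zeta^2\le1\right\}$$

has semiaxes $\alpha,\alpha^\beta,1$. A point $(x,y,z)$ of $F^{-1}E_s$ satisfies

$$(x-sz)^2+y^2+z^2=(\rho L\xi)^2+\eta^2+(\zeta/L)^2\le1 .$$

Thus $E_s\subset F(K(s))$. The ratio of their volumes is ρ, because $\det F=\alpha^{1+\beta}/\rho$.

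**Proof of Theorem 1.** Take $n=121$ and $\rho=0.999175$. For α ≥ 1000, the left side of (4) exceeds $0.00164931\,(10^6-2)>1649.3$, and the right side is less than 1649.2. Equation (3) gives

$$\phi_{121}=\frac{121\pi}{3\times164.267493312}>0.7713693,\qquad \rho\phi_{121}>0.7707329 .$$

Because the margin is small, we check the direction of rounding in the published SM2 value. Up to an affine map, a layer of the densest SM2 packing [5] consists of translates of $x^2+3y^2+z^2\le1$, centered at the planar integer points with even coordinate sum. The next layer is rotated by 90° and centered over the points with odd sum. Comparing the two layers on the vertical line $x=0.71$, $y=0$ shows that their spacing $d$ satisfies

$$d\ge\sqrt{0.4959}+\sqrt{0.7477}>1.568898 .$$

Hence $\phi_{\rm SM2}=2\pi/(3\sqrt3\,d)<0.770732$.

For (1), put $A=\alpha^{2/3}\ge100$. Choose an odd $n\in[1.2A,1.22A]$ and set $\rho=1-0.084/A$. Then $1-\rho^2>0.16792/A$ and $\alpha^2-\rho^{-2}>0.999998A^3$. The left side of (4) therefore exceeds $0.1679A^2$, while the right side is less than $0.1677A^2$. Finally,

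$$\rho\phi_n\ge\phi_*\left(1-\frac{0.084}A\right)\left(1-\frac{0.1984}{1.2A}\right)>\phi_*\left(1-\frac1{4A}\right).\qquad\blacksquare$$

**Proof of Theorem 2.** We give each particle a truncated cell, in the classical manner [10], and control the number of truncations by an integral over a surrounding shell. The estimate for a pair is averaged over its two members, an idea used by Kuperberg and Schramm for unequal spheres [11].

Consider a finite packing of $M$ congruent ellipsoids $E_i=\mathbf r_i+G_iB$. Here $B$ is the unit ball, each $E_i$ has volume $V$, and all $G_i$ have the same singular values. The *frame of $i$* is the coordinate system $\mathbf x=G_i^{-1}(\mathbf r-\mathbf r_i)$, in which $E_i$ is the unit ball. Put $R=N/(N-2)$.

*Step 1: cells.* Let $\mu_{ij}=\mu_{ji}\ge1$ be the common factor by which $E_i$ and $E_j$ must be dilated about their centers in order to touch [12]. The common tangent plane of the dilates lies at distance $\mu_{ij}$ from the origin in either frame.

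Let $C_i$ be the part of $\mathbf r_i+RG_iB$ lying on the side of $\mathbf r_i$ of each of these planes, for all $j\ne i$. The cells $C_i$ have disjoint interiors. In the frame of $i$, each plane removes at most a spherical cap, so

$$\frac{\operatorname{vol}C_i}V\ge R^3-\sum_{j\ne i}\ell(\mu_{ij}),\qquad \ell(\mu)=\tfrac14(R-\mu)_+^2(2R+\mu),\tag{7}$$

where $f_+=\max(f,0)$.

*Step 2: a pair inequality.* Fix $i\ne j$, and write $\mu=\mu_{ij}$ and $T=G_i^{-1}G_j$. Let the contact point of the dilates be $\mu\mathbf e$ in the frame of $i$ and $-\mu\mathbf e'$ in the frame of $j$, where $\mathbf e,\mathbf e'$ are unit vectors. Tangency gives $T^{\mathsf T}\mathbf e=w\mathbf e'$ for some $w>0$. In the frame of $i$, the center of $E_j$ is $\mathbf p=\mu(\mathbf e+T\mathbf e')$.

Let $Q_{ij}$ be the mean of $|\mathbf x|^2$, in the frame of $i$, over the near half of $E_j$,

$$\{\mathbf p+T\boldsymbol\xi:\ |\boldsymbol\xi|\le1,\ \boldsymbol\xi\cdot\mathbf e'\le0\}.$$

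On the half-ball, $\boldsymbol\xi$ has mean $-\frac38\mathbf e'$ and $\boldsymbol\xi\boldsymbol\xi^{\mathsf T}$ has mean $I/5$. With $P=TT^{\mathsf T}$, this gives

$$Q_{ij}=\mu^2+\left(2\mu^2-\tfrac34\mu\right)w+\left(\mu^2-\tfrac34\mu\right)|T\mathbf e'|^2+\tfrac15\operatorname{tr}P .$$

The formula for $Q_{ji}$ is obtained by replacing $w$, $|T\mathbf e'|$ and $\operatorname{tr}P$ by $1/w$, $|T^{-1}\mathbf e|$ and $\operatorname{tr}P^{-1}$.

The eigenvalues of $P$ lie in $[\alpha^{-2},\alpha^2]$. Hence $P+P^{-1}\le\Lambda I$ and $P^2\le\Lambda P-I$ as quadratic forms. Since $\mathbf e\cdot P\mathbf e=w^2$ and $T\mathbf e'=P\mathbf e/w$, we obtain

$$|T\mathbf e'|^2\le\Lambda-w^{-2},\qquad |T^{-1}\mathbf e|^2\le\Lambda-w^2 .$$

Because $\det P=1$, the vector of logarithms of its eigenvalues lies in the hexagon whose vertices are the permutations of $(2\ln\alpha,0,-2\ln\alpha)$. Convexity of cosh then gives $\operatorname{tr}(P+P^{-1})\le2(\Lambda+1)$.

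Writing $\omega=w+w^{-1}-2\ge0$ and combining these estimates, we find

$$\frac{Q_{ij}+Q_{ji}}2\le Q(\mu)-\frac1{32}+\omega\left(\tfrac98\mu-\mu^2\right)-\frac{\omega^2}2\left(\mu^2-\tfrac34\mu\right).$$

For μ ≥ 1, the last two terms sum to at most $\omega(1-\omega)/8\le1/32$. Therefore

$$Q_{ij}+Q_{ji}\le2Q(\mu_{ij}).\tag{8}$$

*Step 3: counting neighbors.* In the frame of $i$, the integral of $(\kappa-|\mathbf x|^2)_+$ outside the unit ball, divided by 4π/3, equals

$$3\int_1^{\sqrt\kappa}(\kappa-r^2)r^2\,dr=J(\kappa).$$

The near halves of the other particles lie in this region, have disjoint interiors, and each have volume 2π/3. Hence $\sum_{j\ne i}(\kappa-Q_{ij})_+\le2J(\kappa)$. Sum over $i$, pair the terms $(i,j)$ and $(j,i)$, and use (8) and (5):

$$\sum_i\sum_{j\ne i}[\kappa-Q(\mu_{ij})]_+\le2MJ(\kappa)\le MN[\kappa-Q(1)].\tag{9}$$

*Step 4: total cell volume.* On $[1,R]$, the function ℓ is convex and vanishes at $R$. The function $\kappa-Q$ is concave, positive at 1 and nonnegative at $R$. Consequently

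$$\frac{\ell(\mu)}{\ell(1)}\le\frac{R-\mu}{R-1}\le\frac{\kappa-Q(\mu)}{\kappa-Q(1)}\qquad(1\le\mu\le R).$$

Since ℓ vanishes beyond $R$, (9) gives $\sum_i\sum_{j\ne i}\ell(\mu_{ij})\le MN\ell(1)$. By (7),

$$\frac1{MV}\sum_i\operatorname{vol}C_i\ge R^3-N\ell(1)=\frac{N(N-1)}{(N-2)^2}.$$

Apply this to the particles of an infinite packing that meet a ball of radius $r$. Their cells lie in a concentric ball of radius $r+O(1)$. Letting $r\to\infty$ proves the theorem. ∎

## References

1. Hales, T. C. A proof of the Kepler conjecture. *Ann. Math.* **162**, 1065 (2005).
2. Torquato, S. Perspective: Basic understanding of condensed phases of matter via packing models. *J. Chem. Phys.* **149**, 020901 (2018).
3. Bezdek, A. & Kuperberg, W. Packing Euclidean space with congruent cylinders and with congruent ellipsoids. *DIMACS Ser. Discrete Math. Theoret. Comput. Sci.* **4**, 71 (1991).
4. Wills, J. M. An ellipsoid packing in E³ of unexpected high density. *Mathematika* **38**, 318 (1991).
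5. Donev, A., Stillinger, F. H., Chaikin, P. M. & Torquato, S. Unusually dense crystal packings of ellipsoids. *Phys. Rev. Lett.* **92**, 255506 (2004).
6. Jin, W., Jiao, Y., Liu, L., Yuan, Y. & Li, S. Novel dense crystalline packings of ellipsoids. arXiv:1608.07697 (2016).
7. Torquato, S. & Jiao, Y. Dense packings of polyhedra: Platonic and Archimedean solids. *Phys. Rev. E* **80**, 041104 (2009).
8. Bezdek, A., Kuperberg, W. & Makai, E. Maximum density space packing with parallel strings of spheres. *Discrete Comput. Geom.* **6**, 277 (1991).
9. Szirmai, J. The densest geodesic ball packing by a type of Nil lattices. *Beiträge Algebra Geom.* **48**, 383 (2007).
10. Fejes Tóth, L. *Regular Figures* (Pergamon, 1964).
11. Kuperberg, G. & Schramm, O. Average kissing numbers for non-congruent sphere packings. *Math. Res. Lett.* **1**, 339 (1994).
12. Perram, J. W. & Wertheim, M. S. Statistical mechanics of hard ellipsoids. I. Overlap algorithm and the contact function. *J. Comput. Phys.* **58**, 409 (1985).
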